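\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Co}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{\textbf{Cohen--Macaulay modules of arbitrary rank over cones of smooth cubic surfaces}}
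\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Over the cone of a smooth cubic surface we determine, in every rank, the Betti tables of the indecomposable graded maximal Cohen--Macaulay modules, and the pairs (Betti table, first Chern class) of all graded maximal Cohen--Macaulay modules. We also determine the first Chern classes of the indecomposable Ulrich modules.
\end{abstract}

\section*{Introduction}

Let $K$ be an algebraically closed field, $S=K[x_1,x_2,x_3,x_4]$ and $R=S/(f)$, where $f$ is a cubic form defining a smooth surface $X\subset\PP^3$. By a theorem of Eisenbud \cite{Ei}, the graded maximal Cohen--Macaulay (MCM) $R$--modules without free summands correspond to the reduced matrix factorizations $(\varphi,\psi)$ of $f$. The sheaves of the MCM modules are the ACM bundles on $X$. Such a module has two basic discrete invariants. One is its Betti table over $S$, which records the degrees of the rows and columns of $\varphi$. The other is its first Chern class. In this paper we ask which values they take, with no bound on the rank.

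For the Fermat cubic, the modules of rank one were described by Ene and Popescu \cite{EP}, and those of rank two were studied by Baciu, Ene, Pfister and Popescu \cite{BEPP}. Faenzi \cite{Fa} classified the indecomposable modules of rank two on every smooth cubic surface; they have eight Betti tables, up to twist. In arbitrary rank, Casanellas and Hartshorne \cite{CH1,CH2} treated the Ulrich modules, for which $\varphi$ is linear. They found the first Chern classes of the Ulrich bundles and of the stable Ulrich bundles. Their families have unbounded dimension, so a list of normal forms in all ranks is not to be expected. Complete lists of the Betti tables of indecomposable modules were obtained by Pavlov \cite{Pa} for a plane cubic and by G\'elinas \cite{Ge} for a binary quartic. Both rely on a classification of the indecomposable sheaves on a curve of genus one, which has no counterpart here.

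Our tool is the linear part of the matrix factorization. It is a complex on $\PP^3$ whose homology lies on $X$, and it attaches to each module a finite multiset of half--integers, which we call its \emph{type}. The type determines the Betti table. We prove that a type occurs for an indecomposable module if and only if its consecutive elements differ by at most $1$ (see Theorem \ref{types}). This gives explicit necessary and sufficient inequalities for the Betti tables of indecomposable modules of any rank (see Theorem \ref{betti}). For example, the degrees of the generators of an indecomposable module of rank $r$ differ by at most $\lfloor (r+1)/2\rfloor$, and this bound is attained for every $r$. Over a plane cubic this difference is bounded independently of $r$ \cite{Pa}.

We then show that the first Chern classes of the modules of a given type are the weights of an explicit irreducible representation of $E_6$, with a single exception (see Theorem \ref{chern}). It follows that every reduced matrix factorization has the Betti table and the first Chern class of a direct sum of $2\times2$ and $3\times3$ factorizations. It also follows that the Chern characters of ACM bundles are exactly the sums of Chern characters of ACM line bundles (see Corollary \ref{sums}). The Ulrich case of these statements is in \cite[Section 3]{CH2}.

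One would like, finally, to prescribe the type and the first Chern class of an \emph{indecomposable} module at the same time. We do this when the type is concentrated at one point, which includes all Ulrich modules (see Theorem \ref{pure}). The answer is a set of roots in the sense of Kac, and the natural quadratic inequality is not sufficient. For the remaining types we do not solve this joint problem.

The ordering of the factorizations by position in Section 3 was suggested by the phases of the Gepner type stability conditions of Toda \cite{To} (see also \cite{ALT}), but no stability condition is used. In Section 5 we use Kac's theorem \cite{Ka} and Ringel's universal extensions \cite{Ri}.

\section{Preliminaries}

All modules are graded, and $\Hom$ and $\Ext$ denote the parts of degree zero. We write $\cO=\cO_{\PP^3}$, and $H=-K_X$ is the hyperplane class. The letter $L$ stands for one of the $27$ lines, and $T$ for one of the $72$ classes of twisted cubics on $X$.

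For a divisor class $C$ set $\delta(C)=C-\frac13(C\cdot H)H$. On $H^\perp\otimes\mathbb{Q}$ we use the positive form $(x,y)=-x\cdot y$. The following facts are classical (see \cite[Chapters 8, 9]{Do}). The lattice $Q=H^\perp\subset\operatorname{Pic}X$ is the root lattice of $E_6$, and the roots are the classes $T-H$. With Bourbaki's numbering of the fundamental weights $\varpi_i$, the vectors $\lambda_L=\delta(L)$ form the Weyl orbit of $\varpi_1$, their negatives form the orbit of $\varpi_6$, and the roots form the orbit of $\varpi_2$. Every effective class is a sum of classes of lines.

For a coherent sheaf on $X$, or a finitely generated $R$--module, $\delta$ means $\delta(c_1)$. It is additive in exact sequences and invariant under twists. Together with the Hilbert polynomial it determines the Chern character.

It is convenient to put the two matrices of a matrix factorization together. By a \emph{factorization} we mean a finite dimensional graded vector space $V=\bigoplus_{n\in\ZZ}V_n$ with an endomorphism $D$ of $V\otimes S$ such that
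\[
D=D_1+D_2+\cdots,\qquad D_j(V_n)\subset V_{n+3-2j}\otimes S_j,\qquad D^2=f\cdot\mathrm{Id}.
\]
We call $n$ the \emph{level}. The restrictions of $D$ to the odd and to the even levels form a reduced graded matrix factorization $(\varphi,\psi)$, and every such pair arises in this way. Set
\[
M(V)=\Co\Bigl(\varphi:\bigoplus_i V_{2i-3}\otimes S(-i)\longrightarrow\bigoplus_i V_{2i}\otimes S(-i)\Bigr),\qquad \delta(V)=\delta(M(V)).
\]
The Betti table of $M(V)$ over $S$ is thus encoded by the \emph{Betti sequence} $b_n=\dim V_n$:
\[
b_{2i}=\beta_{0,i},\qquad b_{2i-3}=\beta_{1,i}.
\]
A morphism $u:V\to V'$ is a map $u=u_0+u_1+\cdots$ which commutes with $D$ and satisfies $u_j(V_n)\subset V'_{n-2j}\otimes S_j$. It is \emph{constant} if $u=u_0$. The kernel, image and cokernel of a constant morphism are factorizations.

By \cite{Ei} (see also \cite[Chapter 7]{Yo}), $V\mapsto M(V)$ is a bijection, compatible with direct sums, between the isomorphism classes of factorizations and those of MCM modules without free summands. Every homomorphism $M(V)\to M(V')$ lifts to a morphism. The group $\sHom(V,V')$ of morphisms modulo homotopy is the stable $\Hom$ of the two modules. We write $\Ext^i(V,V')$ for $\Ext^i_R(M(V),M(V'))$.

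The shift defined by $V\sh{k}_n=V_{n+k}$ preserves morphisms and homotopies. We have $M(V\sh2)=M(V)(1)$ and $M(V\sh{-3})=\Omega^1_R(M(V))$. Therefore
\begin{equation}\label{shift}
\delta(V\sh1)=-\delta(V),\qquad \Ext^i(V,V')\cong\sHom(V,V'\sh{3i})\quad(i\geq1).
\end{equation}

\begin{lem}\label{dual}
For any factorizations $A,B$ we have
\[
\Ext^1(A,B)^*\cong\sHom(B,A\sh1),\qquad \Ext^2(A,B)^*\cong\sHom(B,A\sh{-2}).
\]
\end{lem}

\begin{proof}
For MCM modules, $\Ext^1_R$ agrees with $\Ext^1_X$ of the associated bundles. Indeed, the $\Hom$ groups agree, and one applies this to the first syzygy sequence, using $H^1_*=0$. Since $\omega_X=\cO_X(-1)$, Serre duality gives $\Ext^1(A,B)^*\cong\Ext^1(B,A\sh{-2})$. Now (\ref{shift}) gives the first formula. For the second, replace $B$ by $B\sh3$.
\end{proof}

We recall the smallest factorizations (see \cite{EP}, \cite[Section 3]{Fa}). The bundle $\cO_X(H-L)$ is given by a $2\times2$ matrix and has $(b_{-1},b_0,b_1)=(1,2,1)$. The bundles $\cO_X(T)$ are exactly the cokernels of the linear $3\times 3$ matrices with determinant $f$, and they have $(b_{-1},b_0)=(3,3)$. We call these factorizations and all their shifts \emph{basic}. The \emph{position} of a basic factorization is the midpoint of the levels which it occupies:
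\[
\begin{array}{c|c|c|c|c}
\text{position}&\text{levels}&\text{dimensions}&\text{rank}&\delta\\ \hline
n&n-1,\ n,\ n+1&1,\ 2,\ 1&1&(-1)^{n+1}\lambda_L\\
n+\frac12&n,\ n+1&3,\ 3&1\ (n\text{ odd}),\ \ 2\ (n\text{ even})&\text{any root}
\end{array}
\]
At the positions $-1$, $-\frac12$, $0$ the bundles are $\cO_X(H+L)$, $\cO_X(T)$, $\cO_X(H-L)$.

\section{The linear part and the type of an MCM module}

Let $V$ be a factorization. The terms of degree $2$ and $3$ in $D^2=f\cdot\mathrm{Id}$ give
\[
D_1^2=0,\qquad D_1D_2+D_2D_1=f\cdot\mathrm{Id}.
\]
So $D_1$ defines a complex of sheaves on $\PP^3$,
\begin{equation}\label{linear}
\cdots\longrightarrow V_{n-1}\otimes\cO(-1)\longrightarrow V_n\otimes\cO\longrightarrow V_{n+1}\otimes\cO(1)\longrightarrow\cdots,
\end{equation}
whose homology is killed by $f$. Let $\cK_n\subset V_n\otimes\cO$ be the kernel of $D_1$, and let $\cH_n$ be the homology at this place. We have exact sequences
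\begin{equation}\label{seqs}
0\to\cK_n\to V_n\otimes\cO\to\cQ_n\to0,\qquad 0\to\cQ_n(-1)\to\cK_{n+1}\to\cH_{n+1}\to0.
\end{equation}
Here $\cQ_n$ is torsion--free, $\cK_n$ is reflexive, and $\cH_{n+1}$ is a sheaf on $X$. Set
\[
p_n=\operatorname{rank}\cQ_n=\operatorname{rank}\cK_{n+1},\qquad e_n=\deg\cQ_n=-\deg\cK_n,\qquad t_n=\operatorname{rank}_X\cH_{n+1}.
\]

\begin{lem}\label{numerics}
We have $e_n\geq0$, and $e_n=0$ if and only if $\cK_n=W\otimes\cO$ for a subspace $W\subset V_n$. Moreover,
\begin{equation}\label{formula}
b_n=p_{n-1}+p_n,\qquad p_n=e_n+e_{n+1}+3t_n.
\end{equation}
\end{lem}

\begin{proof}
The Pl\"ucker coordinates of $\cK_n$ give a non--zero map $\cO(-e_n)\to\bigwedge^{p_{n-1}}V_n\otimes\cO$, so $e_n\geq0$. If $e_n=0$, they are constant. Then $\cK_n$ agrees generically with some $W\otimes\cO$, and the two subsheaves are equal because both are saturated. The converse is clear. The ranks in the first sequence of (\ref{seqs}) give the first formula. The degrees in the second sequence give $-e_{n+1}=(e_n-p_n)+3t_n$.
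\end{proof}

\begin{defn}
A \emph{type} is a non--zero function $\tau:\frac12\ZZ\to\ZZ_{\geq0}$ with finite support. The type of a factorization $V\ne0$, or of the module $M(V)$, is given by $\tau(n)=e_n$ and $\tau(n+\frac12)=t_n$. A type is \emph{connected} if any two consecutive elements of its support differ by at most $1$. It is \emph{pure} if its support is a single point.
\end{defn}

We use the letters $e_n,t_n$ for the values of any type. The type is additive on direct sums, and it determines the Betti sequence by (\ref{formula}). In particular,
\begin{equation}\label{dimV}
\dim V=4\sum_n e_n+6\sum_n t_n.
\end{equation}
Hence the type of a basic factorization is the indicator function of its position, and every type is the type of a direct sum of basic factorizations.

\begin{prop}\label{split}
Let $V$ be indecomposable, and let $n$ be an integer such that $b_i\neq0\neq b_j$ for some $i<n<j$. If $e_n=0$, then $t_{n-1}>0$ and $t_n>0$.
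\end{prop}

\begin{proof}
Write $\cK_n=W\otimes\cO$. We have $D_1(V_{n-1})\subset W\otimes S$ and $D_1(W)=0$, and the other $D_j$ lower the level. So $B=W\oplus\bigoplus_{k<n}V_k$ is a subfactorization of $V$. Put $A=V/B$. Both $A$ and $B$ are non--zero, so the exact sequence
\[
0\to M(B)\to M(V)\to M(A)\to0
\]
does not split. By Lemma \ref{dual} there is a non--zero morphism $u:B\to A\sh1$.

The levels of $B$ are at most $n$, and those of $A\sh1$ are at least $n-1$. Therefore $u$ is constant, and its image $I$ is a non--zero factorization concentrated in the levels $n-1$ and $n$. By (\ref{formula}), the type of $I$ is supported at $n-\frac12$. Thus $D_1:I_{n-1}\otimes\cO(-1)\to I_n\otimes\cO$ is a square matrix which is singular along $X$. Its cokernel is a quotient of
\[
\cH_n=\Co\bigl(V_{n-1}\otimes\cO(-1)\to W\otimes\cO\bigr),
\]
and so $t_{n-1}>0$.

Suppose that $t_n=0$, and localize at the generic point of $X$, where the local ring of $\PP^3$ is a discrete valuation ring. There the injective map $D_1:A_n\otimes\cO(-1)\to V_{n+1}\otimes\cO$ has cokernel $\cQ_{n+1}$, which is torsion--free, hence free. So this map remains injective modulo $f$. But $I_{n-1}\subset A_n$, and the restriction of the map to $I_{n-1}$ is not injective modulo $f$. Hence $t_n>0$.
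\end{proof}

\section{Betti tables of indecomposable MCM modules}

We shall see that Proposition \ref{split} is the only obstruction to indecomposability. The modules which show this are iterated extensions of basic ones.

\begin{lem}\label{hom}
Let $A,A'$ be basic factorizations with positions $x\leq x'$. Then every non--zero homomorphism $M(A)\to M(A')$ is an isomorphism, and $\Ext^2(A',A)=0$.
\end{lem}

\begin{proof}
If $x=x'$ is an integer, the two modules define line bundles of the same degree, and the first statement is clear. In all other cases a level of $A$ exceeds a level of $A'$ by at most $1$, so every morphism $u:A\to A'$ is constant. By (\ref{dimV}), a non--zero factorization has dimension at least $4$, whereas $A$ and $A'$ have dimension at most $6$. So if $u\neq0$, its kernel and cokernel vanish.

The position of $A'\sh{-2}$ is $x'+2>x$. Hence $\sHom(A,A'\sh{-2})=0$ by the first statement, and Lemma \ref{dual} gives the second.
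\end{proof}

\begin{lem}\label{ext}
Let $A$ be basic with position $x$, and let $x'\in\{x,x+\frac12,x+1\}$. Then there is a basic factorization $A'$ with position $x'$ such that $\Ext^1(A',A)\neq0$.
\end{lem}

\begin{proof}
If $x'=x+1$, take $A'=A\sh{-1}$. Then $\Ext^1(A',A)^*\cong\sHom(A,A)\neq0$.

In the other cases we may shift, by (\ref{shift}), and suppose that $x\in\{-1,-\frac12\}$. Then $A$ defines a line bundle $\cO_X(C)$. We let $A'$ correspond to $\cO_X(C')$, chosen as follows.
\[
\begin{array}{c|c|l|c}
(x,x')&C&\qquad\qquad C'&\chi(\cO_X(C-C'))\\ \hline
(-1,-1)&H+L&H+L'\ \text{ with } L\cdot L'=1&-1\\
(-1,-\frac12)&H+L&T\ \text{ with } T\cdot L=2&-1\\
(-\frac12,-\frac12)&T&2H-T&-3\\
(-\frac12,0)&T&H-L\ \text{ with } T\cdot L=0&-1
\end{array}
\]
The last column comes from Riemann--Roch. It shows that $\Ext^1(A',A)=H^1(\cO_X(C-C'))$ is non--zero.
\end{proof}

\begin{thm}\label{types}
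A type is the type of an indecomposable, non--free, graded MCM $R$--module if and only if it is connected.
\end{thm}

\begin{proof}
Suppose that $\tau$ is not connected. Then some gap of its support contains an integer $n$ and one of the numbers $n\pm\frac12$. By (\ref{formula}), the Betti sequence of $\tau$ is non--zero on both sides of $n$. Thus
\begin{equation}\label{gap}
e_n=0,\qquad t_{n-1}t_n=0,\qquad b_i\neq0\neq b_j\ \text{ for some } i<n<j.
\end{equation}
By Proposition \ref{split}, every module of type $\tau$ is decomposable.

Now let $\tau$ be connected. List its support as $x_1\leq\dots\leq x_N$, repeating each $x$ exactly $\tau(x)$ times. By Lemma \ref{ext} there are basic factorizations $A_i$ with positions $x_i$ such that $\Ext^1(A_{i+1},A_i)\neq0$. Put $M_0=0$ and $M_1=M(A_1)$. We define inductively extensions
\[
0\to M_i\to M_{i+1}\to M(A_{i+1})\to0.
\]
By Lemma \ref{hom} we have $\Ext^2_R(M(A_{i+1}),M_{i-1})=0$. So the map $\Ext^1_R(M(A_{i+1}),M_i)\to\Ext^1(A_{i+1},A_i)$ is onto, and we may choose $M_{i+1}$ so that
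\begin{equation}\label{nonsplit}
0\to M(A_i)\to M_{i+1}/M_{i-1}\to M(A_{i+1})\to0
\end{equation}
does not split.

\emph{The module $M_N$ has type $\tau$.} Suppose by induction that $M_i=M(E_i)$, where $E_i$ has the type of $A_1\oplus\dots\oplus A_i$. The horseshoe lemma gives a block triangular matrix factorization of $M_{i+1}$ on the space $E_{i+1}=E_i\oplus A_{i+1}$. A constant entry in the off--diagonal block would raise the level by $3$. There is no such entry, because the levels of $A_{i+1}$ are at least $x_{i+1}-1$ and those of $E_i$ are at most $x_{i+1}+1$. So $E_{i+1}$ is a factorization, and the numbers $b_n$ add up.

The complexes (\ref{linear}) of $E_i$, $E_{i+1}$, $A_{i+1}$ form a short exact sequence. Consider the connecting map from $\cH_n(A_{i+1})$ to $\cH_{n+1}(E_i)$ at the generic point of $X$. Its source vanishes unless $x_{i+1}=n-\frac12$. In that case its target vanishes, because $n+\frac12>x_i$. So the numbers $t_n$ add up, and by (\ref{formula}) so do the numbers $e_n$.

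\emph{The module $M_N$ is indecomposable.} We claim that every homomorphism $u:M_i\to M(A)$, where $A$ is basic with position at least $x_i$, vanishes on $M_{i-1}$. This is trivial for $i=1$. For $i>1$, by induction, $u|_{M_{i-1}}$ factors through a map $M(A_{i-1})\to M(A)$. If this map were non--zero, it would be an isomorphism by Lemma \ref{hom}. Then $u$ would split the sequence (\ref{nonsplit}) with middle term $M_i/M_{i-2}$. This proves the claim.

By the claim and descending induction, every endomorphism of $M_N$ preserves all the $M_i$. An idempotent endomorphism acts on each $M(A_i)$ as $0$ or $1$. It acts in the same way on $M(A_i)$ and $M(A_{i+1})$, since (\ref{nonsplit}) does not split. Hence it is $0$ or $1$.
\end{proof}

We now express the result in terms of the Betti numbers alone.

\begin{thm}\label{betti}
Let $b=(b_n)_{n\in\ZZ}$ be a non--zero sequence of non--negative integers with finite support. Set $p_n=b_n-b_{n-1}+b_{n-2}-\cdots$, and let $\varepsilon_n\in\{0,1,2\}$ be the residue modulo $3$ of $p_{n-1}-p_{n-2}+p_{n-3}-\cdots$.
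\begin{itemize}
\item[(i)] The sequence $b$ is the Betti sequence of a graded MCM $R$--module without free summands if and only if
\[
p_n\geq\varepsilon_n+\varepsilon_{n+1}\quad\text{for all } n.
\]
\item[(ii)] The module can be chosen indecomposable if and only if, in addition,
\[
p_{n-1}\geq3\quad\text{and}\quad p_n\geq3
\]
whenever $\varepsilon_n=0$ and $b_i\neq0\neq b_j$ for some $i<n<j$.
\item[(iii)] Formula (\ref{formula}) gives a bijection between the connected types with all $e_n\leq2$ and the Betti tables of the indecomposable, non--free, graded MCM $R$--modules.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $b$ comes from a module. By (\ref{formula}), the numbers $p_n$ are those of Section 2, and $\varepsilon_n$ is the residue of $e_n$. Thus $p_n\geq e_n+e_{n+1}\geq\varepsilon_n+\varepsilon_{n+1}$. If the module is indecomposable and $n$ is as in (ii), then either $e_n\geq3$, or $e_n=0$ and $t_{n-1},t_n\geq1$ by Proposition \ref{split}. In both cases $p_{n-1},p_n\geq3$.

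Conversely, assume the inequalities in (i). For large $n$ we have $p_{n-1}+p_n=0$, so $p$ and $\varepsilon$ have finite support. Since $p_n\equiv\varepsilon_n+\varepsilon_{n+1}\pmod 3$, the formulas
\[
e_n=\varepsilon_n,\qquad t_n=(p_n-\varepsilon_n-\varepsilon_{n+1})/3
\]
define a type $\tau$. It is the only type with Betti sequence $b$ and all $e_n\leq2$. A direct sum of basic factorizations realizes it, which proves (i). If $\tau$ is not connected, then (\ref{gap}) holds for some $n$. For this $n$ we have $\varepsilon_n=0$ and $\min(p_{n-1},p_n)\leq2$. So the condition in (ii) implies that $\tau$ is connected, and Theorem \ref{types} gives (ii) and (iii).
\end{proof}

\begin{cor}
The degrees of the minimal generators of an indecomposable graded MCM $R$--module of rank $r$ differ by at most $\lfloor(r+1)/2\rfloor$. This bound is attained for every $r\ge1$.
\end{cor}

\begin{proof}
We may suppose that the module is not free. The rank is determined by the Betti table, so it is at least $N=\sum_x\tau(x)$. As $\tau$ is connected, its support has diameter at most $N-1$. So the levels differ by at most $r+1$, and the generators of degree $i$ have level $2i$. For equality, apply Theorem \ref{types} to the indicator function of $\{1,2,\dots,r\}$. It gives a module of rank $r$ which occupies all the levels $0,\dots,r+1$.
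\end{proof}

\begin{rem}
By Theorem \ref{betti}(iii), the indecomposable non--free modules of rank $1$, $2$, $3$ have respectively $3$, $8$, $18$ Betti tables up to twist. In rank two the sequences are
\[
(6,6),\quad(4,5,1),\quad(1,5,4),\quad(3,3),\quad(2,4,2),\quad(1,3,3,1),
\]
and each of the last two occurs with both parities of the first level. These are the eight resolutions found in \cite{Fa}.
\end{rem}

\section{First Chern classes of MCM modules}

For a dominant weight $\Lambda$, let $\Pi(\Lambda)$ be the set of weights of the irreducible complex representation of $E_6$ with highest weight $\Lambda$. We use the following standard facts (see \cite[\S\S13, 21]{Hu}). The set $\Pi(\Lambda)$ consists of the points of $\Lambda+Q$ in the convex hull of the Weyl orbit of $\Lambda$. A dominant $\mu\in\Lambda+Q$ belongs to it if and only if $(\mu,\varpi_i)\leq(\Lambda,\varpi_i)$ for all $i$. We have $\Pi(\Lambda)+\Pi(\Lambda')=\Pi(\Lambda+\Lambda')$. Finally, the passage from $\Pi(\Lambda)$ to $-\Pi(\Lambda)$ exchanges $\varpi_1$ with $\varpi_6$ and fixes $\varpi_2$.

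\begin{lem}\label{alternating}
For every factorization $V$ we have $\delta(V)=\sum_n(-1)^n\delta(\cH_n)$.
\end{lem}

\begin{proof}
We may ignore twists. Let $Z_n$ be the kernel of $D_1$ on $V_n\otimes S$, and regard $Y_n=(V_n\otimes S)/Z_n$ as a submodule of $Z_{n+1}$ by means of $D_1$. The modules $Z_n\oplus\bigoplus_{k<n}V_k\otimes S$ form a $D$--stable filtration of $V\otimes S$ with quotients $Y_n\oplus Z_{n+1}$. On such a quotient, $D$ consists of the inclusion $Y_n\to Z_{n+1}$ and of the map $Z_{n+1}\to Y_n$ given by multiplication with $f$. Both maps are injective. By the snake lemma, $M(V)$ has a filtration with quotients $Z_{n+1}/Y_n$ for $n$ odd and $Y_n/fZ_{n+1}$ for $n$ even.

The sheaf of $Z_{n+1}/Y_n$ is $\cH_{n+1}$. The $R$--module $Z_{n+1}/fZ_{n+1}$ has a finite free resolution, so its $\delta$ is zero. Hence $\delta(Y_n/fZ_{n+1})=-\delta(\cH_{n+1})$, and the formula follows.
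\end{proof}

\begin{lem}\label{lattice}
Let $g,h,t\geq0$ be integers, and let $C$ be a divisor class such that $C\cdot H=h-g$ and $-t-g\leq C\cdot L\leq t+h$ for every line $L$. Then $\delta(C)\in\Pi(h\varpi_1+g\varpi_6+t\varpi_2)$.
\end{lem}

\begin{proof}
Put $\mu=\delta(C)$ and $\Lambda=h\varpi_1+g\varpi_6+t\varpi_2$. Since $C-(h-g)L\in Q$ and $\varpi_1+\varpi_6\in Q$, we have $\mu\in\Lambda+Q$. From $(\mu,\lambda_L)=\frac13C\cdot H-C\cdot L$ we get
\[
-c\leq(\mu,\lambda_L)\leq a,\qquad\text{where } a=t+\tfrac13(h+2g),\quad c=t+\tfrac13(2h+g).
\]
These conditions are invariant under the Weyl group, so we may suppose that $\mu$ is dominant. The vectors $\varpi_1$, $\varpi_3-\varpi_1$, $\varpi_4-\varpi_3$ have the form $\lambda_L$. The vectors $\varpi_6$, $\varpi_5-\varpi_6$ have the form $-\lambda_L$. The root $\varpi_2$ has the form $\lambda_L-\lambda_{L'}$. This gives the first row of the following table, and the inverse Cartan matrix gives the second.
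\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
\text{upper bound for }(\mu,\varpi_i)&a&a+c&2a&3a&2c&c\\
(\Lambda,\varpi_i)&a+h&a+c&2a+h&3a+h&2c+g&c+g
\end{array}
\]
Hence $\mu\in\Pi(\Lambda)$.
\end{proof}

The next proposition is the main step. It divides $e_n$ between the two sheaves $\cH_n$ and $\cH_{n+1}$.

\begin{prop}\label{key}
For every factorization there are integers $g_n$, with $0\leq g_n\leq e_n$, such that
\[
\delta(\cH_{n+1})\in\Pi\bigl((e_n-g_n)\varpi_1+g_{n+1}\varpi_6+t_n\varpi_2\bigr)\quad\text{for all } n.
\]
\end{prop}

\begin{proof}
For a coherent sheaf $\cG$ on $\PP^3$ put $\Delta(\cG)=\chi(\cG)-\chi(\cG(-1))$. If $\cG$ is torsion--free, then $\Delta(\cG)=\chi(\cG|_P)$ for every plane $P$. If $\cG$ is a sheaf on $X$, then $\Delta(\cG)=c_1(\cG)\cdot H$ by Riemann--Roch. We set
\[
g_n=-\Delta(\cK_n(-1)).
\]

Let $P$ be any plane. Since $\cQ_n$ is torsion--free, $\cK_n|_P$ is a subsheaf of $V_n\otimes\cO_P$, and so $H^0(\cK_n(-1)|_P)=0$. Consider the exact sequence
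\[
V_{n-1}\otimes\cO_P(-2)\longrightarrow\cK_n(-1)|_P\longrightarrow\cH_n(-1)|_P\longrightarrow0.
\]
The image of the first map has $H^2=0$, because $H^2(\cO_P(-2))=0$. The last sheaf has support of dimension at most one. It follows that $H^2(\cK_n(-1)|_P)=0$ and that the second map is onto on $H^1$. Therefore
\begin{equation}\label{h1}
g_n=h^1(\cK_n(-1)|_P)\geq h^1(\cH_n(-1)|_P)\geq 0\quad\text{for every plane } P.
\end{equation}

Restriction to a general line of $\PP^3$ gives $\Delta(\cK_n(-1))-\Delta(\cK_n(-2))=-e_n$, that is, $\Delta(\cK_n(-2))=e_n-g_n$. Since $\Delta(\cO(-2))=0$, the sequences (\ref{seqs}) yield
\begin{equation}\label{degree}
c_1(\cH_{n+1}(-1))\cdot H=\Delta(\cK_{n+1}(-1))+\Delta(\cK_n(-2))=e_n-g_n-g_{n+1}.
\end{equation}

Fix $n$ and write $g=g_{n+1}$, $t=t_n$. Let $\cG$ be the quotient of the $\cO_X$--module $\cH_{n+1}(-1)$ by its torsion, and let $C=c_1(\cG)$. The first Chern class of the torsion is effective, so it is a sum of $k\geq0$ lines.

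Let $Y$ be an effective divisor on $X$ which lies in a plane $P$. Then $\cG|_Y$ is a quotient of $\cH_{n+1}(-1)|_P$, and (\ref{h1}) gives $h^1(\cG|_Y)\leq g$. Since $\cG$ is torsion--free of rank $t$, we obtain
\[
C\cdot Y+t\,\chi(\cO_Y)=\chi(\cG|_Y)\geq-g.
\]
We take for $Y$ a plane section, a line $L$, and a conic of class $H-L$. This gives
\[
h:=C\cdot H+g\geq0,\qquad C\cdot L\geq-t-g,\qquad C\cdot L\leq t+h.
\]
By Lemma \ref{lattice}, $\delta(\cH_{n+1})$ lies in $\Pi((k+h)\varpi_1+g\varpi_6+t\varpi_2)$. Finally, (\ref{degree}) says that $k+h=e_n-g_n$. In particular $g_n\leq e_n$.
\end{proof}

To a type $\tau$ we attach the dominant weight
\[
\Lambda(\tau)=\Bigl(\sum_{n\text{ odd}}e_n\Bigr)\varpi_1+\Bigl(\sum_{n\text{ even}}e_n\Bigr)\varpi_6+\Bigl(\sum_nt_n\Bigr)\varpi_2.
\]

\begin{thm}\label{chern}
For a type $\tau$ and a weight $\mu$ the following are equivalent:
\begin{itemize}
\item[(i)] There is a factorization $V$ of type $\tau$ with $\delta(V)=\mu$.
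\item[(ii)] We have $\mu\in\Pi(\Lambda(\tau))$ and $(\Lambda(\tau),\mu)\neq(\varpi_2,0)$.
\item[(iii)] There is a direct sum $V$ of basic factorizations which has type $\tau$ and $\delta(V)=\mu$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). We insert Proposition \ref{key} into Lemma \ref{alternating}. For $n$ odd, the term $\delta(\cH_{n+1})$ contributes $(e_n-g_n)\varpi_1$ to the highest weight, and the term $-\delta(\cH_n)$ contributes $g_n\varpi_1$. For $n$ even, the terms $-\delta(\cH_{n+1})$ and $\delta(\cH_n)$ contribute $(e_n-g_n)\varpi_6$ and $g_n\varpi_6$. The multiples of $\varpi_2$ add up to $(\sum t_n)\varpi_2$. So $\mu\in\Pi(\Lambda(\tau))$. If $\Lambda(\tau)=\varpi_2$, then $V$ is given by a linear $3\times3$ matrix. It is therefore basic, and $\mu$ is a root.

(ii)$\Rightarrow$(iii). The weights $\varpi_1$ and $\varpi_6$ are minuscule, and $\Pi(\varpi_2)$ consists of the roots and $0$. So $\mu$ is a sum of $\sum_{n\text{ odd}}e_n$ vectors $\lambda_L$, of $\sum_{n\text{ even}}e_n$ vectors $-\lambda_L$, and of $\sum t_n$ vectors which are roots or zero. If one summand is zero, then by hypothesis there is another summand $y$. If $y=0$, replace the pair $(0,y)$ by $(\alpha,-\alpha)$ for any root $\alpha$. If $y\ne0$, choose a root $\alpha$ with $(\alpha,y)=1$ and replace $(0,y)$ by $(\alpha,y-\alpha)$; the vector $y-\alpha$ is in the Weyl orbit of $y$. In this way we remove all zero summands. Now choose basic factorizations with these values of $\delta$ at the positions prescribed by $\tau$.

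(iii)$\Rightarrow$(i) is trivial.
\end{proof}

A Betti sequence comes from only finitely many types, namely the non--negative solutions of (\ref{formula}). So the theorem lists the first Chern classes which occur with any given Betti table.

\begin{cor}\label{sums}
Every ACM bundle on $X$ has the Hilbert function and the Chern character of a direct sum of ACM line bundles.
\end{cor}

\begin{proof}
Free summands may be split off. By Theorem \ref{chern} it is then enough to treat a basic factorization of rank two, which we may suppose to have position $\frac12$. Its Hilbert series is $(3-3z^2)/(1-z)^4$, and its $\delta$ is a root $\lambda_L-\lambda_{L'}$. The bundle $\cO_X(L)\oplus\cO_X(H-L')$ has the same $\delta$. It has the same Hilbert series, since $(1+z-2z^2)+(2-z-z^2)=3-3z^2$.
\end{proof}

\section{Indecomposable MCM modules of pure type}

Let $\tau$ be a pure type, with value $m$ at the point $x$. After a shift we may suppose that $x=-\frac12$ or $x=-1$, and we put $d=2$ or $d=1$ accordingly. Let $\cU$ be the category of \emph{Ulrich sheaves} of dimension $d$ on $X$, together with the zero sheaf. These are the $d$--dimensional $\cO_X$--modules whose module of twisted sections is generated in degree $0$ and has a linear $S$--resolution of length $3-d$.

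\begin{lem}\label{ulrich}
The map $V\mapsto\cH_0$ is a bijection between the isomorphism classes of factorizations whose type is supported at $x$ and those of non--zero objects of $\cU$. It preserves direct sums and $\delta$.
\end{lem}

\begin{proof}
For $d=2$ these factorizations are the ones concentrated in the levels $-1,0$, and $\cH_0$ is the sheaf of $M(V)$. So the statement is clear.

Let $d=1$. Then $(b_{-2},b_{-1},b_0)=(m,2m,m)$ and $\cK_{-2}=0$. The inclusion $V_{-2}\otimes\cO(-1)\subset\cK_{-1}$ is an equality, since these reflexive sheaves have the same rank and degree. So (\ref{linear}) resolves $\cH_0$. It remains exact on twisted global sections, and therefore $\cH_0\in\cU$. By Lemma \ref{alternating}, $\delta(V)=\delta(\cH_0)$.

Conversely, let $(V,D_1)$ be the resolution of an object of $\cU$, and let $D_2$ be a homotopy for the multiplication by $f$. The map $D_2^2:V_0\to V_{-2}\otimes S$ commutes with $D_1$. It is zero, because $D_1$ is injective on $V_{-2}\otimes S$. So $D_1+D_2$ is a factorization. All its $t_n$ vanish, and its type is supported at $-1$. Two choices of $D_2$ differ by $D_1u-uD_1$ for some $u:V_0\to V_{-2}\otimes S_1$, and the two factorizations are then conjugate by $\mathrm{Id}+u$.
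\end{proof}

A sheaf is Ulrich if and only if its direct image under a finite linear projection of its support to $\PP^d$ is trivial \cite[Proposition 2.1]{ES}. Hence $\cU$ is closed under kernels, cokernels and extensions, and its objects have finite length. For $G,G'\in\cU$ we have $\Ext^2_X(G,G')^*=\Hom(G',G(-1))=0$, because $G'$ is globally generated and $H^0(G(-1))=0$. So $\Ext^1$ is right exact on $\cU$ in both variables.

The \emph{class} of $G\in\cU$ is $[G]=(m,\delta(G))$, where $m$ is the rank of $G$ if $d=2$, and $m=c_1(G)\cdot H$ if $d=1$. The classes lie in the lattice $\ZZ\oplus Q$, respectively $\operatorname{Pic}X$. By Riemann--Roch, the Euler form $\chi=\dim\Hom-\dim\Ext^1$ is symmetric:
\begin{equation}\label{euler}
\chi\bigl((m,\mu),(m',\mu')\bigr)=(\mu,\mu')-\kappa mm',\qquad \kappa=1\ \text{ if } d=2,\quad\kappa=\tfrac13\ \text{ if } d=1.
\end{equation}
The \emph{basic} objects $B$ of $\cU$ are the $72$ sheaves $\cO_X(T)$, respectively the $27$ sheaves $\cO_L$. They are simple objects of $\cU$, and $\Ext^1(B,B)=0$. By Theorem \ref{chern}, the classes of the non--zero objects form the set $\Sigma$ of non--empty sums of basic classes. Set
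\[
s_B(v)=v-2\chi(v,B)[B],\qquad \cF=\{v\in\Sigma\mid\chi(v,B)\leq0\text{ for all basic }B\}.
\]
Let $\cR$ be the smallest set which contains $\cF$ and the basic classes, and which contains $s_B(v)$ whenever $v\in\cR$ and $\chi(v,B)<0$.

We call $G\in\cU$ \emph{good} if it is indecomposable and if, for every basic $B$,
\[
\Hom(B,G)=\Hom(G,B)=0\quad\text{or}\quad\Ext^1(B,G)=\Ext^1(G,B)=0.
\]
The basic objects are good. For $d=2$ the next lemma is essentially \cite[Theorem 1.1]{CH2}.

\begin{lem}\label{fund}
Every $v\in\cF$ is the class of a good object.
\end{lem}

\begin{proof}
A simple object of class $v$ is not basic, so it is good. Suppose that there is no such object. The stack of objects of class $v$ is non--empty and of finite type. Since $\Ext^2=0$, it is smooth of dimension $-\chi(v,v)$. There are finitely many decompositions $v=w+w'$ in $\Sigma$. For each of them, the stack of short exact sequences with end terms of classes $w,w'$ has dimension
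\[
-\chi(w,w)-\chi(w',w')-\chi(w,w')=-\chi(v,v)+\chi(w,w').
\]
So $\chi(w,w')\geq0$ for some decomposition. Then $\chi(w,w)\leq\chi(v,w)\leq0$, and likewise $\chi(w',w')\leq0$. By (\ref{euler}) and the Cauchy--Schwarz inequality, $w$ and $w'$ are proportional and isotropic.

Thus $v=kv_0$ with $k\geq2$, where $v_0$ is a primitive isotropic lattice vector. We have $v_0\in\Sigma$. For $d=2$ this follows from Theorem \ref{chern}, as $(1,0)$ is not isotropic. For $d=1$ it holds because nef classes are effective. So $v_0\in\cF$, and by the first paragraph it is the class of a simple object $G_0$, which is not basic. We have $\dim\Ext^1(G_0,G_0)=1$. The construction in the proof of Theorem \ref{types} gives an indecomposable iterated extension of $k$ copies of $G_0$, and this object is good.
\end{proof}

\begin{lem}\label{reflect}
If $G$ is good and $\chi(G,B)=-c<0$, then $s_B([G])$ is the class of a good object.
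\end{lem}

\begin{proof}
We have $\Hom(B,G)=\Hom(G,B)=0$, and both groups $\Ext^1$ have dimension $c$. Following Ringel \cite{Ri}, we form the universal extensions
\[
0\to G\to G_1\to B^c\to0,\qquad 0\to B^c\to G_2\to G_1\to0.
\]
For the second one we use $\Ext^1(G_1,B)\cong\Ext^1(G,B)$. Then $[G_2]=s_B([G])$. By universality, $\Hom(B,G_1)=\Ext^1(B,G_1)=0$ and $\Ext^1(G_2,B)=0$, and every map $G_2\to B$ vanishes on $B^c$. It also follows that $\Ext^1(B,G_2)=0$.

An idempotent endomorphism $u$ of $G_2$ induces one of $G_1$, because $\Hom(B,G_1)=0$. This in turn induces one of $G$, because $\Hom(G,B)=0$. Replacing $u$ by $1-u$ if necessary, we may suppose that it is zero on $G$. Then it is zero on $G_1$, since $\Hom(B,G_1)=0$. So $u$ maps $G_2$ into $B^c$. Hence it vanishes on $B^c$, and $u=u^2=0$. Thus $G_2$ is indecomposable.

Let $B'\neq B$ be basic. The groups $\Ext^1(B,B')$ and $\Ext^1(B',B)$ have the same dimension. If they vanish, then $G_2$ and $G$ have the same $\Hom$ and $\Ext^1$ groups with $B'$. Suppose that they do not vanish. A non--zero map $G\to B'$ is onto, so it induces a surjection $\Ext^1(B,G)\to\Ext^1(B,B')\neq0$. Therefore it does not extend to $G_1$. Hence $\Hom(G_2,B')=\Hom(G_1,B')=0$. Dually, a non--zero map $B'\to G_1$ induces a surjection $\Ext^1(G_1,B)\to\Ext^1(B',B)\neq0$, so it does not lift to $G_2$. Hence $\Hom(B',G_2)=0$, and $G_2$ is good.
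\end{proof}

\begin{thm}\label{pure}
Let $\tau$ be the pure type with value $m$ at $x\in\{-\frac12,-1\}$.
\begin{itemize}
\item[(i)] There is an indecomposable MCM module of type $\tau$ with $\delta=\mu$ if and only if $(m,\mu)\in\cR$. In particular, an indecomposable Ulrich bundle of rank $m$ with $c_1=mH+\mu$, $\mu\in Q$, exists if and only if $(m,\mu)$ lies in the set $\cR$ for $d=2$.
\item[(ii)] If $v\neq[B]$ and $\chi(v,B)>0$, then $v\in\cR$ if and only if $s_B(v)\in\cR$. As $s_B$ lowers $m$, this decides in finitely many steps whether $v\in\cR$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{ulrich} we may work in $\cU$. By Lemmas \ref{fund} and \ref{reflect}, every element of $\cR$ is the class of an indecomposable object.

Conversely, let $G$ be indecomposable, and let $G_1,\dots,G_k$ be its distinct composition factors. Let $\Gamma$ be the quiver with $\dim\Ext^1(G_i,G_j)$ arrows from $i$ to $j$. The objects of $\cU$ with composition factors among the $G_i$ form a hereditary length category. By Gabriel \cite{Ga}, it is equivalent to the category of finite dimensional nilpotent representations of $\Gamma$. By Kac's theorem \cite{Ka}, which allows loops, the dimension vector $\mathbf a$ of $G$ is a positive root of $\Gamma$. Thus $\mathbf a$ is obtained, by reflections at loop--free vertices which increase the total dimension, from the unit vector at a loop--free vertex or from a vector of the fundamental region. A vector of the fundamental region pairs non--positively with every unit vector.

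The symmetrized Euler form of $\Gamma$ is the pull--back of $2\chi$. If $G_i$ is not basic, then $\chi(G_i,B)\leq0$ for all basic $B$. As $[G_i]\in\Sigma$, we get $\chi(G_i,G_i)\leq0$, so there is a loop at $i$. Hence the loop--free vertices are basic objects $B$, and their reflections induce the maps $s_B$ on classes. A basic $B$ which is not a vertex satisfies $\chi(G_i,B)\leq0$ for all $i$. So the fundamental region maps into $\cF$. It follows that $[G]\in\cR$, which proves (i).

For (ii), if $s_B(v)\in\cR$, then $v\in\cR$ by the definition of $\cR$. If $v=[G]$ with $G$ indecomposable and $\chi(v,B)>0$, then $B$ is a vertex of $\Gamma$. Since $v\ne[B]$, the reflection of $\mathbf a$ at this vertex is again a positive root. Its class $s_B(v)$ lies in $\cR$ by the same argument.
\end{proof}

\begin{rems}
Let $d=2$, let $\alpha$ be a root, and let $B=\cO_X(H+\alpha)$.

(i) Every $v\in\cR$ satisfies $v\in\Sigma$ and $\chi(v,v)\leq1$. These two conditions are not sufficient. For $v=(3,2\alpha)\in\Sigma$ we have $\chi(v,v)=-1$ and $\chi(v,B)=1$, but $s_B(v)=(1,0)\notin\Sigma$. So every Ulrich bundle of rank three with $c_1=3H+2\alpha$ is decomposable.

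(ii) This failure persists in large rank. Choose $L$ with $(\lambda_L,\alpha)=0$ and put $v=(21,6\lambda_L+14\alpha)$. Then $v\in\Sigma$ by Lemma \ref{lattice} and Theorem \ref{chern}, and $\chi(v,v)=-1$. We have $\chi(v,B)=7$ and $s_B(v)=(7,6\lambda_L)$. Every $(m,\mu)\in\Sigma$ satisfies $(\mu,\lambda_L)\leq m$, whereas $(6\lambda_L,\lambda_L)=8$. Hence no multiple of $v$ is the class of an indecomposable Ulrich bundle.

(iii) The class $(2,\alpha)$ lies in $\cF$. It gives indecomposable, six--generated modules of rank two which are not orientable, that is, which have $\delta\neq0$. This agrees with \cite{Fa}, and it shows that the last lemma of Section 5 of \cite{BEPP}, which excludes such modules, does not hold.
\end{rems}

\end{document}
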